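\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\m}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\bQ}{\overline Q}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

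\title{Stationarity conditions for the boundary control\\
of a viscous Cahn--Hilliard system with dynamic\\
boundary condition and double obstacle potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the boundary control problem for a viscous Cahn--Hilliard variational inequality studied by Colli, Farshbaf-Shaker, Gilardi and Sprekels. For every local minimizer we construct an adjoint state $q$ and a multiplier $\lambda$ such that $\lambda$ is a finite measure carried by the contact set, $q$ vanishes on the strongly active set, and $q\lambda\ge0$. The last relation holds in time after integration in space, and locally outside countably many time slices. Moreover, either of the two sign conditions of strong stationarity can be imposed in addition. In finite dimensions, the corresponding systems are stronger than M-stationarity. An example shows that the two sign conditions cannot in general be imposed together. No constraint qualification is needed, and terminal observations are allowed. The proof combines an $L^1$ estimate for the adjoint system with a fixed point argument on perturbations of the obstacle graph.
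\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$ and outward unit normal $\mathbf n$. Given $T>0$, we write $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. A bulk function and a surface function are treated as one function on $\overline\Omega$, which carries the measure $\m:=dx+d\Gamma$. The basic spaces are
\[
\cH:=L^2(\m),\qquad \cV:=\{\eta\in H^1(\Omega):\eta|_\Gamma\in H^1(\Gamma)\},\qquad
\cX:=H^1(0,T;L^2(\Gamma))\cap L^\infty(\Sigma).
\]
The data of the control problem are as follows.

\medskip\noindent
{\bf (A1)} $\beta_1,\dots,\beta_5\ge0$, $M_0>0$, $z_Q\in L^2(Q)$, $z_\Sigma\in L^2(\Sigma)$, $z_\Omega\in L^2(\Omega)$, $z_\Gamma\in L^2(\Gamma)$ and $u_1,u_2\in L^\infty(\Sigma)$. The set
\[
\uad:=\{u\in\cX:\ u_1\le u\le u_2\text{ a.e. on }\Sigma,\ \|\pt u\|_{L^2(\Sigma)}\le M_0\}
\]
is nonempty.

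\medskip\noindent
Problem $(\mathcal P_0)$ is to minimize
\begin{align*}
\cJ(y,u):={}&\tfrac{\beta_1}2\|y-z_Q\|^2_{L^2(Q)}+\tfrac{\beta_2}2\|y-z_\Sigma\|^2_{L^2(\Sigma)}
+\tfrac{\beta_3}2\|y(T)-z_\Omega\|^2_{L^2(\Omega)}\\
&+\tfrac{\beta_4}2\|y(T)-z_\Gamma\|^2_{L^2(\Gamma)}+\tfrac{\beta_5}2\|u\|^2_{L^2(\Sigma)}
\end{align*}
over $u\in\uad$, subject to
\begin{align}
&\pt y=\Delta w,\qquad w=\pt y-\Delta y+\xi+f_2'(y)\quad\text{in }Q,\label{s1}\\
&\pn w=0,\qquad \pt y+\pn y-\Delta_\Gamma y+\xi+g_2'(y)=u\quad\text{on }\Sigma,\label{s2}\\
&\xi\in\partial I_{[-1,1]}(y)\quad\text{a.e. in $Q$ and a.e. on $\Sigma$},\qquad y(0)=y_0.\label{s3}
\end{align}
Here $I_{[-1,1]}$ is the indicator function of $[-1,1]$. The values of $\xi$ on $\Sigma$ are separate unknowns, not traces.

The inclusion \eqref{s3} is a complementarity constraint, and several optimality systems are in use for such constraints. Let $\bar y,\bar\xi$ belong to a minimizer, let $q$ be the adjoint state, and let $\lambda$ be the multiplier that the obstacle produces in the adjoint equation. All these systems require $\lambda=0$ where $|\bar y|<1$ and $q=0$ where $\bar\xi\ne0$. They differ on the biactive set $\{|\bar y|=1,\ \bar\xi=0\}$, where they formally read
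\[
\begin{array}{ll}
\text{C-stationarity:}& q\lambda\ge0,\\
\text{M-stationarity:}& q\lambda=0,\ \text{ or both }\bar yq\le0\text{ and }\bar y\lambda\le0,\\
\text{strong stationarity:}& \bar yq\le0\text{ and }\bar y\lambda\le0.
\end{array}
\]
Adding just one of the last two inequalities to C-stationarity gives a condition between M- and strong stationarity. Harder \cite{Har} showed that such conditions are necessary in finite dimensions under a weak constraint qualification.

Problem $(\mathcal P_0)$ was studied by Colli, Farshbaf-Shaker, Gilardi and Sprekels \cite{CFGS} through a deep quench limit. They proved that optimal controls exist. For $\beta_3=\beta_4=0$, their Theorem~4.4 gives a variational inequality and an adjoint equation in which $\lambda$ is a functional on a space of test functions with zero mean. Complementarity is expressed only through the approximating sequence, and the concentration of $\lambda$ on the contact set is left open. Later applications of the method have the same limitation; see \cite{CS} and \cite[Remark~5.6]{CGS3}.

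For distributed controls, Hinterm\"uller and Wegner \cite{HW} derived a version of C-stationarity for the Cahn--Hilliard system, and Hinterm\"uller and Keil \cite{HK} derived strong stationarity for a time-discrete model. For the classical obstacle problem, strong stationarity goes back to Mignot and Puel \cite{MP}, and to Christof \cite{Ch} in the parabolic case. Blomeyer and Christof \cite{BC} recently proved directional differentiability for the bilateral parabolic problem. The derivations of strong stationarity need a rich set of controls, and the property may fail under control constraints \cite{W1}. M-stationarity with control constraints was obtained by Wachsmuth \cite{W2} for the elliptic problem, assuming that certain approximating adjoint states converge in capacity.

We prove the following for every local minimizer of $(\mathcal P_0)$, with arbitrary $\beta_3,\beta_4\ge0$ and with no hypothesis on the contact set or on the active control constraints. The precise statements are Theorems~\ref{main} and~\ref{counter}.
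\begin{itemize}
\item[(i)] A C-stationarity system holds in which $\lambda$ is a finite measure carried by $\{|\bar y|=1\}$, and which does not refer to any approximation. The local form of $q\lambda\ge0$ is obtained outside countably many time slices of $Q$.
\item[(ii)] The system has a solution with $\bar yq\le0$ on the contact set, in the sense that $q$ lies in the tangent cone of $L^2(0,T;\cV)$. It also has a solution for which $\lambda$ satisfies the sign condition of strong stationarity.
\item[(iii)] Strong stationarity is false in general, even for a unique global minimizer and $\beta_3=\beta_4=0$.
\end{itemize}

The idea of the proof is to slide a regularized obstacle graph along itself, by an amount that depends on $(x,t)$. The pair $(\bar y,\bar\xi)$ stays on the graph, so the optimal value cannot increase. Each such perturbation therefore yields one linear inequality for some approximate multiplier. A fixed point theorem then provides a multiplier that satisfies the inequality for the perturbation built from its own sign violations. Combining multipliers by a fixed point argument is Harder's idea \cite{Har}. Penalization around a given minimizer, and testing the adjoint equation with the sign of $q$, are classical; see Barbu \cite{Ba}. Here the latter test does not close by itself, because the chemical potential feeds $\lambda$ back into the equation.

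Section~\ref{sec2} collects the assumptions and estimates for the state system. Section~\ref{sec3} contains the $L^1$ estimate and the approximating problems. In Section~\ref{sec4} we derive the optimality system and give the counterexample.

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm of $\cH$. The symbols $\iint$, $\|\cdot\|_p$ and ``a.e.'' refer to the measure $\m\otimes dt$ on $\bQ$. We write $r^\pm:=\max\{\pm r,0\}$, and $1_G$ for the characteristic function of a set $G$.

\section{Assumptions and the state system}\label{sec2}

Besides (A1), we make the same assumptions as \cite{CFGS}.

\medskip\noindent
{\bf (A2)} $f_2,g_2\in C^3([-1,1])$.

\smallskip\noindent
{\bf (A3)} $y_0\in H^2(\Omega)$, $y_0|_\Gamma\in H^2(\Gamma)$, and $|y_0|<1$ on $\overline\Omega$.

\medskip\noindent
Let $m_0\in(-1,1)$ be the mean value of $y_0$ over $\Omega$. We write $f(y)$ for the function equal to $f_2(y)$ in $\Omega$ and to $g_2(y)$ on $\Gamma$, and similarly for derivatives. The Dirichlet form
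\[
a(\eta,\zeta):=\int_\Omega\nabla\eta\cdot\nabla\zeta+\int_\Gamma\nabla_\Gamma\eta\cdot\nabla_\Gamma\zeta,\qquad \eta,\zeta\in\cV,
\]
defines a selfadjoint operator $A$ in $\cH$, with $A\eta=-\Delta\eta$ in $\Omega$ and $A\eta=\pn\eta-\Delta_\Gamma\eta$ on $\Gamma$. Its domain is $D(A)=\{\eta\in H^2(\Omega):\eta|_\Gamma\in H^2(\Gamma)\}$, and $e^{-tA}$ is a strongly continuous contraction semigroup on $L^1(\m)$. We put $\cY:=H^1(0,T;\cH)\cap L^2(0,T;\cV)$.

As in \cite{CGS2,CFGS}, we eliminate the chemical potential by using test functions with zero mean. Let $\cH_0:=\{\eta\in\cH:\int_\Omega\eta=0\}$, and let $\cV_0:=\cV\cap\cH_0$, which is dense in $\cH_0$. For $\eta\in\cH_0$, let $\cN\eta\in H^2(\Omega)$ be the solution with zero mean of $-\Delta\cN\eta=\eta$, $\pn\cN\eta=0$. Then
\[
(\eta,\zeta)_\sharp:=(\eta,\zeta)+\int_\Omega\zeta\,\cN\eta
\]
is an equivalent inner product on $\cH_0$.

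The following result is \cite[Proposition~2.2]{CFGS}, which rests on \cite{CGS1}.

\begin{proposition}
For every $u\in\cX$, the system \eqref{s1}--\eqref{s3} has a solution with
\[
y\in W^{1,\infty}(0,T;\cH)\cap H^1(0,T;\cV)\cap L^\infty(0,T;D(A)),\quad w\in L^2(0,T;H^1(\Omega)),\quad \xi\in L^2(0,T;\cH).
\]
The component $y=:y_u$ is unique.
\end{proposition}

The mean value of $y(t)$ over $\Omega$ equals $m_0$, and
\begin{align}
&\pt y+Ay+\xi+f'(y)=1_\Omega w+1_\Gamma u,\label{full}\\
&(\pt y,\eta)_\sharp+a(y,\eta)+(\xi+f'(y),\eta)=\int_\Gamma u\eta\qquad\forall\,\eta\in\cV_0.\label{red}
\end{align}

\begin{proposition}\label{state}
There is a constant $C$ such that, for all $u,u'\in\uad$,
\begin{equation}\label{stateest}
\|\xi\|_\infty+\|\pt y_u+Ay_u\|_\infty\le C,\qquad
\|y_u-y_{u'}\|_{C([0,T];\cH)}\le C\|u-u'\|_{L^2(\Sigma)}.
\end{equation}
Moreover, $u\mapsto y_u$ is continuous from $\uad$, with the $L^2(\Sigma)$ norm, into $C(\bQ)$.
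\end{proposition}

\begin{proof}
The Lipschitz estimate follows from \eqref{red}, monotonicity and Gronwall's lemma. Testing \eqref{red} with $y-y_0$ gives $\frac{d}{dt}\|y-y_0\|_\sharp^2\le C\|y-y_0\|$, so $\|y(\tau)-y_0\|\le C\tau$. The argument for the Lipschitz estimate, applied to $y(\cdot+\tau)-y$, then bounds $\pt y$ in $L^\infty(0,T;\cH)$.

Next, $(\xi,y-m_0)\ge(1-|m_0|)\|\xi\|_{L^1(\m)}$. Testing \eqref{red} with $y-m_0$ therefore bounds $\xi$ in $L^\infty(0,T;L^1(\m))$, and testing \eqref{full} with $1$ bounds the mean value of $w$. Since $w+\cN\pt y$ is constant in space, $w$ is bounded in $L^\infty(0,T;H^2(\Omega))\subset L^\infty(Q)$.

Almost everywhere on $\{|y|=1\}$ we have $\pt y=0$ and $y\,Ay\ge0$. Indeed, $\Delta y$ and $\Delta_\Gamma y$ vanish a.e. on the respective parts of this set, and $y\,\pn y\ge0$ on its boundary part. Multiplying \eqref{full} by $y$ gives $|\xi|\le|1_\Omega w+1_\Gamma u-f'(y)|\le C$, and \eqref{stateest} follows.

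Finally, the states are bounded in $W^{1,\infty}(0,T;\cH)\cap L^\infty(0,T;D(A))$, so they form a relatively compact subset of $C(\bQ)$. Together with the Lipschitz estimate, this proves the continuity.
\end{proof}

\section{Approximation near an optimal control}\label{sec3}

Let $\bar u$ be a local minimizer of $(\mathcal P_0)$ with respect to the norm of $\cX$, and let $(\bar y,\bar w,\bar\xi)$ be an associated solution. We shall use only that $\uad$ is convex, bounded in $\cX$ and closed in $L^2(\Sigma)$. Intersecting it with a closed ball of $\cX$ centered at $\bar u$, we may thus assume that $\bar u$ is a global minimizer. The variational inequality \eqref{vi} below extends back to the original set by convexity. We put
\[
c:=f''(\bar y),\qquad
b:=\begin{cases}\beta_1(\bar y-z_Q)&\text{in }Q,\\ \beta_2(\bar y-z_\Sigma)&\text{on }\Sigma,\end{cases}\qquad
b_T:=\begin{cases}\beta_3(\bar y(T)-z_\Omega)&\text{in }\Omega,\\ \beta_4(\bar y(T)-z_\Gamma)&\text{on }\Gamma.\end{cases}
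\]
Let $s:=1$ where $\bar y\ge0$ and $s:=-1$ elsewhere, and let $v:=1-|\bar y|$. With $d_0:=(1-|m_0|)/2$, we define subsets of $\bQ$ by
\[
\cA:=\{v=0\},\qquad E:=\{\bar\xi\ne0\}\subset\cA,\qquad O_n:=\{v<d_0/n\}\quad(n\in\mathbb N).
\]
Unless stated otherwise, constants $C$ depend only on the data and on $\bar u$.

\subsection{An $L^1$ estimate for the adjoint system}

The map $(q_*,k)\mapsto q_*+1_\Omega(\cN q_*+k)$ is an isomorphism of $\cH_0\times\R$ onto $\cH$, by the Riesz theorem for $(\cdot,\cdot)_\sharp$. We call its value \emph{regular} if $q_*\in\cV_0$. Regular elements are dense in $\cH$. For a regular $b_*$, consider the system
\begin{equation}\label{adj}
\begin{gathered}
-\pt q+Aq+\lambda=F:=b-cq+1_\Omega\pt p,\\
-\Delta p=q\ \text{ in }Q,\qquad \pn p=0\ \text{ on }\Sigma,\qquad q(T)+1_\Omega p(T)=b_*.
\end{gathered}
\end{equation}

\begin{lemma}\label{L1}
Let $b_*$ be regular with $\|b_*-b_T\|\le1$, and let $\nu\ge0$ be a bounded function that vanishes outside $O_1$. Then \eqref{adj} with $\lambda=\nu q$ has a unique solution $q\in\cY$, $p\in H^1(0,T;H^2(\Omega))$. It satisfies $\iint\nu q^2\le C$ and
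\begin{equation}\label{bounds}
\|q\|_{L^\infty(0,T;\cH)\cap L^2(0,T;\cV)}+\|p\|_{L^\infty(0,T;H^2(\Omega))}+\|\pt p\|_{L^1(0,T;L^2(\Omega))}+\|\lambda\|_1\le C,
\end{equation}
with $C$ independent of $\nu$ and $b_*$.
\end{lemma}

\begin{proof}
For test functions $\eta\in\cV_0$, the system reads
\[
-(\pt q,\eta)_\sharp+a(q,\eta)+((c+\nu)q,\eta)=(b,\eta),\qquad q(T)=q_*\in\cV_0.
\]
This is a standard linear parabolic problem in $\cH_0$, with a unique solution in $\cY$. The mean value of $p$ is then determined by the test function $1$ and the terminal condition. We write $\kappa:=\pt p$ and $\mathsf k:=\|\kappa\|_{L^1(0,T;L^2(\Omega))}<\infty$.

\step{First a priori estimate.}
Testing with $q$ gives the bounds for $q$ and $\iint\nu q^2$. Now let $\varphi\in\cY$ with $0\le\varphi\le1$. We test \eqref{adj} with $\varphi\tanh(jq)$, drop the nonnegative term containing $\varphi|\nabla q|^2$ and its boundary analogue, integrate by parts in time, and let $j\to\infty$. This yields
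\begin{equation}\label{kato}
\iint\varphi|\lambda|\le\iint\varphi|F|+C(1+\|\varphi\|_\cY).
\end{equation}

\step{Second a priori estimate.}
Let $R:=(I-\Delta)^{-1}$ with homogeneous Neumann condition. This operator preserves positivity and maps $L^2(\Omega)$ into $H^2(\Omega)\subset\cV\cap C(\overline\Omega)$. For $\psi\in L^2(\Omega)$ and $\phi=R\psi$, we use $-\Delta\kappa=\pt q$ and \eqref{adj} to get
\[
\int_\Omega\kappa\psi=\int_\Omega(\kappa+\pt q)\phi=(\lambda+cq-b,\phi)+a(q,\phi)-\int_\Gamma\pt q\,\phi .
\]
With $M(t):=\sup\{|\int_\Gamma\pt q(t)\phi|:\|\phi\|_{H^2(\Omega)}\le1\}$, it follows that
\begin{equation}\label{kap}
\Big|\int_\Omega\kappa\psi\Big|\le(|\lambda|,R|\psi|)+C\big(M+\|q\|_\cV+\|b\|\big)\|\psi\|_{L^2(\Omega)}.
\end{equation}
Put $\theta:=\min\{1,(2-v/d_0)^+\}\in\cY\cap C(\bQ)$, so that $\theta=1$ on $O_1$. For every $t$, the function $\bar y(t)$ takes the value $m_0$ somewhere, and $\theta(t)$ vanishes there. By the strong maximum principle, $1-R\theta(t)=R(1-\theta(t))>0$ on $\overline\Omega$. This function is continuous on $\bQ$, so $R\theta\le1-c_0$ for some $c_0>0$.

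We use \eqref{kato} with $\varphi=\theta$ and \eqref{kap} with $\psi=\theta\operatorname{sign}\kappa$:
\[
\|\lambda\|_1\le\int_Q\theta|\kappa|+C\le(1-c_0)\|\lambda\|_1+C\int_0^TM+C.
\]
Another application of \eqref{kap} gives
\begin{equation}\label{second}
\|\lambda\|_1+\mathsf k\le C\int_0^TM+C.
\end{equation}

\step{Third a priori estimate.}
We bound $M$ by means of a boundary layer profile. For $\tau>0$ and $r\ge0$, let
\[
U(\tau,r):=e^{\tau+r}\operatorname{erfc}\Big(\sqrt\tau+\frac r{2\sqrt\tau}\Big),\qquad k(\tau,r):=\frac{e^{-r^2/4\tau}}{\sqrt{\pi\tau}}.
\]
Then $0\le U\le e^{-r^2/4\tau}$, and direct differentiation gives
\[
U_r=U-k,\qquad U_\tau=U_{rr}=U-k+\frac r{2\tau}k.
\]
In particular, $U_\tau=U_r$ at $r=0$. From now on $r=\operatorname{dist}(x,\Gamma)$, and we work in a collar of $\Gamma$ where $r$ is smooth. The formula for $U_\tau$ and the identity $\int_0^\infty\frac r{2\tau}k\,d\tau=1$ for $r>0$ show that
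\begin{equation}\label{U}
\sup_x\int_0^T|U_\tau|\,d\tau\le C,\qquad \|U_\tau(\tau)\|_{L^4(\m)}\le C\tau^{-7/8}\quad(0<\tau\le T).
\end{equation}
Hence $U\in W^{1,1}(0,T;L^4(\m))$, with $U(0)=1_\Gamma$.

For small $\delta>0$, take a smooth cutoff $0\le\chi\le1$ with $\chi=1$ near $\Gamma$ and $\chi=0$ for $r\ge\delta$. Let $\|\phi\|_{H^2(\Omega)}\le1$, and put $Z(\tau):=\chi\phi\,U(\tau)$ and $\vartheta:=\operatorname{div}(\chi\phi\nabla r)$. Two integrations by parts give, for $\eta\in\cV$,
\[
(Z_\tau,\eta)+a(Z,\eta)=(U,B\eta),\qquad
B\eta:=\begin{cases}\nabla(\chi\phi)\cdot\nabla\eta+\operatorname{div}(\eta\vartheta\nabla r)&\text{in }\Omega,\\
\nabla_\Gamma\phi\cdot\nabla_\Gamma\eta+\eta\vartheta&\text{on }\Gamma.\end{cases}
\]
Since $H^1(\Omega)$ embeds in $L^4(\Omega)$ and, by traces, in $L^4(\Gamma)$, we have $\|B\eta\|_{L^{4/3}(\m)}\le C_\delta\|\eta\|_\cV$.

Put $G:=\chi\phi(F-\lambda)-Bq$. Testing \eqref{adj} at time $t'$ with $Z(t'-t)$ and integrating over $(t,T)$, we find
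\[
\int_\Gamma q(t)\phi=(q(T),Z(T-t))+\int_t^T(U(t'-t),G(t'))\,dt'.
\]
Therefore, for a.e. $t$,
\[
-\int_\Gamma\pt q(t)\phi=(\chi\phi\,q(T),U_\tau(T-t))+\int_\Gamma G(t)+\int_t^T(U_\tau(t'-t),G(t'))\,dt'.
\]
We take the supremum over a countable dense set of functions $\phi$ and integrate in $t$. For the part $\chi\phi(F-\lambda)$ of $G$ we use $\|\phi\|_{L^\infty}\le C$ and the first bound in \eqref{U}. For $Bq$ and $q(T)$ we use the second bound. Together with \eqref{kato} for $\varphi=\chi$, this gives
\[
\int_0^TM\le C\iint\chi(|F|+|\lambda|)+C_\delta\le C\iint\chi|F|+C_\delta\le C\delta^{1/2}\,\mathsf k+C_\delta,
\]
where $C$ does not depend on $\delta$. We insert this in \eqref{second} and fix $\delta$ small. This bounds $\|\lambda\|_1$ and $\mathsf k$. The bound for $p$ follows from the terminal condition and elliptic regularity.
\end{proof}

\subsection{The approximating problems}

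Let $\gamma(r):=(1+(r^+)^2)^{1/2}-1$. This is a convex $C^1$ function with $0\le\gamma'\le1$. We denote by $\gamma^{-1}$ its inverse on $[0,\infty)$. For $n\in\mathbb N$ and $\ve\in(0,1]$, put
\[
X:=\gamma^{-1}(|\bar\xi|)-v/\ve,\qquad\text{so that}\qquad\gamma(X)=|\bar\xi|.
\]
Given $h\in L^2(\Sigma)$ and $D,e\in L^2(0,T;\cH)$, let $z=z(h,D,e)\in\cY\cap L^2(0,T;\cV_0)$ be the solution with $z(0)=0$ of
\begin{equation}\label{aux}
(\pt z,\eta)_\sharp+a(z,\eta)+\big(cz+s1_{O_n}[\gamma(X+sz/\ve-D)-\gamma(X)]-se,\eta\big)=\int_\Gamma h\eta\quad\forall\,\eta\in\cV_0.
\end{equation}
The nonlinearity is Lipschitz continuous, so this problem is well posed. For a regular $b_*$ with $\|b_*-b_T\|\le1$, define
\[
\ell(h,D,e):=\iint bz+(b_*,z(T))+\beta_5\int_\Sigma\bar uh,\qquad z=z(h,D,e).
\]
By compactness, $\ell$ is weakly sequentially continuous in $h$. Since $\gamma'$ is bounded and continuous, $\ell$ is G\^ateaux differentiable. Testing the linearization of \eqref{aux} with the adjoint state, we find that its derivative in the direction $(\dot h,\dot D,\dot e)$ is
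\begin{equation}\label{der}
\int_\Sigma(q+\beta_5\bar u)\dot h+\iint\big(\ve s\lambda\dot D+sq\dot e\big).
\end{equation}
Here $(q,p,\lambda)$ is given by Lemma~\ref{L1} with $\nu=\ve^{-1}1_{O_n}\gamma'(X+sz/\ve-D)$. Besides $\|\lambda\|_1\le C$, we have $\|\lambda\|_2^2\le\ve^{-1}\iint\nu q^2\le C/\ve$. Integrating \eqref{der} along a segment yields
\begin{equation}\label{lip}
|\ell(h,D,e)-\ell(h,0,0)|\le C\big(\min\{\ve\|D\|_\infty,\ \ve^{1/2}\|D\|_2\}+\|e\|_2\big).
\end{equation}

\begin{lemma}\label{lower}
For every $n$ there are a regular $b_*$ with $\|b_*-b_T\|\le1/n$ and a radius $\rho\in(0,1/n]$ such that, for all $\ve\in(0,1]$,
\[
\ell(h,0,0)\ge-\tfrac1n\|h\|_{L^2(\Sigma)}-C\ve\qquad\forall\,h\in\mathcal U_\rho:=\{h\in\uad-\bar u:\|h\|_{L^2(\Sigma)}\le\rho\}.
\]
\end{lemma}

\begin{proof}
Let $(y,w,\xi)$ belong to $\bar u+h$, and put $\hat z:=y-\bar y$. By Proposition~\ref{state}, $\|\hat z\|_\infty<d_0/n$ if $\rho$ is small. Then $\xi=s1_{O_n}|\xi|$, and $sy=1$ wherever $\xi\ne0$. Define
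\[
\hat D:=\gamma^{-1}(|\bar\xi|)-\gamma^{-1}(|\xi|),\qquad \hat e:=-s\big(f'(y)-f'(\bar y)-c\hat z\big).
\]
We have
\[
\gamma(X+s\hat z/\ve-\hat D)=\gamma\big(\gamma^{-1}(|\xi|)-(1-sy)/\ve\big)=|\xi|,
\]
so \eqref{red} shows that $\hat z=z(h,\hat D,\hat e)$. By \eqref{stateest}, $\|\hat D\|_\infty\le C$ and $\|\hat e\|_2\le C\|\hat z\|_\infty\|h\|_{L^2(\Sigma)}$. Optimality and \eqref{lip} now give
\[
0\le\cJ(y,\bar u+h)-\cJ(\bar y,\bar u)\le\ell(h,0,0)+C\ve+C\big(\|b_*-b_T\|+\|\hat z\|_\infty+\rho\big)\|h\|_{L^2(\Sigma)}.
\]
Choose $b_*$ close enough to $b_T$ and $\rho$ small enough.
\end{proof}

With these choices, let $K=K_{n,\ve}$ be the closed convex hull in $\cY\times H^1(0,T;H^2(\Omega))\times L^2(0,T;\cH)$ of those triples $(q,p,\nu q)$ from Lemma~\ref{L1} for which $0\le\nu\le\ve^{-1}1_{O_n}$ and
\begin{equation}\label{via}
\int_\Sigma(q+\beta_5\bar u)(u-\bar u)\ge-C_0/n\qquad\forall\,u\in\uad.
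\end{equation}
The constant $C_0$ is fixed in the next proof. For fixed $n$ and $\ve$, the set $K$ is bounded, hence weakly compact. Every $(q,p,\lambda)\in K$ satisfies \eqref{adj}, \eqref{bounds} and \eqref{via}, and $\lambda=0$ outside $O_n$, because these conditions are convex and closed.

Sliding the graph of $\gamma$ along itself corresponds to choosing $e$ in \eqref{aux} as
\[
e(D):=1_{O_n}[\gamma(X-D)-\gamma(X)].
\]
Note that
\begin{equation}\label{slide}
z(0,D,e(D))=0,\qquad D\,e(D)\le0,\qquad |e(D)|\le|D|.
\end{equation}

\begin{lemma}\label{mv}
There is a constant $C_1$, and for every $n$ a number $\sigma\in(0,1]$, with the following property. If $\ve\le\sigma$, $\ve^{1/2}\|D\|_2\le\sigma$ and $\|e(D)\|_2\le\sigma$, then some $(q,p,\lambda)\in K$ satisfies
\begin{equation}\label{mvi}
\iint s\lambda D+\frac1\ve\iint sq\,e(D)\le C_1.
\end{equation}
\end{lemma}

\begin{proof}
Write $e=e(D)$. For $\tau\in[0,1]$, let
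\[
W(\tau):=\min_{h\in\mathcal U_\rho}\big\{\ell(h,\tau D,\tau e)+\tfrac2n\|h\|_{L^2(\Sigma)}\big\}.
\]
The minimum is attained, since $\mathcal U_\rho$ is weakly compact. If $h$ is a minimizer, then Lemma~\ref{lower} and \eqref{lip} give
\[
\tfrac1n\|h\|_{L^2(\Sigma)}-C\sigma\le W(\tau)\le\ell(0,\tau D,\tau e)\le C\sigma.
\]
Thus $\|h\|_{L^2(\Sigma)}<\rho$ if $\sigma$ is a small multiple of $\rho/n$. We may therefore vary $h$ towards $u-\bar u$ for any $u\in\uad$, and \eqref{der} yields
\[
\int_\Sigma(q+\beta_5\bar u)(u-\bar u-h)\ge-\tfrac2n\|u-\bar u-h\|_{L^2(\Sigma)}.
\]
As $\rho\le1/n$ and $\uad$ is bounded, this implies \eqref{via} with a fixed $C_0$. So the adjoint triple of every minimizer belongs to $K$.

By \eqref{der}, $W$ is Lipschitz continuous. Moreover, $W(0)\ge-C\ve$ by Lemma~\ref{lower}, and $W(1)\le0$ by \eqref{slide}. Hence $W'(\tau)\le C\ve$ at some point of differentiability $\tau\in(0,1)$. If $h$ is a minimizer for this $\tau$, the function $\tau'\mapsto\ell(h,\tau'D,\tau'e)+\frac2n\|h\|_{L^2(\Sigma)}$ touches $W$ from above at $\tau$. Therefore $W'(\tau)=\iint(\ve s\lambda D+sqe)$, which proves \eqref{mvi}.
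\end{proof}

\section{The optimality system}\label{sec4}

\subsection{Approximate optimality conditions}

The function
\[
\omega:=|\bar\xi|-\gamma\big(\gamma^{-1}(|\bar\xi|)-3\big)
\]
is positive on $E$ and zero elsewhere. It does not depend on $n$ or $\ve$.

\begin{proposition}\label{fix}
Let $G=\bQ$ or $G=E$. For every $n$ there are $\ve_n\in(0,d_0/n)$ and $(q_n,p_n,\lambda_n)\in K_{n,\ve_n}$ such that
\begin{align}
&\iint(q_n\lambda_n)^-+\iint_{\bQ\setminus G}(s\lambda_n)^++\iint\omega\big(|q_n|-\tfrac1n\big)^+\le\frac Cn,\label{f1}\\
&\iint_{G\cap\{v\le\ve_n\}}\big(sq_n-\tfrac1n\big)^+\le C\ve_n.\label{f2}
\end{align}
\end{proposition}

\begin{proof}
Fix $n$, and let $\ve<d_0/n$ be small in terms of $n$ and $\sigma$. Choose conditional expectations $P_j$ with respect to finite measurable partitions of $\bQ$, such that $G$ is a union of cells and $P_j\to I$ strongly in $L^2$. The functions $sq$ with $(q,p,\lambda)\in K$ form a compact subset of $L^2$. We may therefore assume that $\|sq-P_j(sq)\|_2\le\ve$ for all of them and all $j$. Fix $j$ for the moment.

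\step{Step 1: the perturbation attached to a multiplier.}
For $(q,p,\lambda)\in K$, put $\hat q:=P_j(sq)$, $\hat\lambda:=P_j(s\lambda)$ and $\Xi:=(\hat q\hat\lambda)^-$. With $[r]:=\max\{-1,\min\{nr,1\}\}$, let
\[
D_1:=-n\hat q\,[\Xi]-3\cdot1_G\,[\hat q]+n1_{\bQ\setminus G}\,[\hat\lambda^+].
\]
By the monotonicity of $\gamma$, the function $\tau\mapsto\tau+\frac2\sigma\|e(\tau D_1)\|_2$ is strictly increasing on $[0,2]$. Let $\tau\in(0,2]$ be the point where it equals $2$, and put $D:=\tau D_1$ and $e:=e(D)$.

Both $\tau$ and $(D,e)\in L^2\times L^2$ depend continuously on the finite-dimensional variable $(\hat q,\hat\lambda)$. Hence they depend continuously on $(q,p,\lambda)$ in the weak topology of $K$. We have $\|e\|_2\le\sigma$ and $\|D\|_2\le Cn$, so Lemma~\ref{mv} applies to $D$ if $\ve$ is small. Moreover,
\begin{equation}\label{esign}
\hat q\,e\ge0,\qquad |e|\le8n|\hat q|.
\end{equation}
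Indeed, where the last term of $D_1$ is nonzero, we have $X\le0$ and $D\ge0$, so $e=0$. Elsewhere $\hat qD\le0$ and $|D|\le8n|\hat q|$, and \eqref{slide} applies.

\step{Step 2: the fixed point.}
Assign to each element of $K$ the set of all elements of $K$ that satisfy \eqref{mvi} for its function $D$. These sets are convex, and nonempty by Lemma~\ref{mv}. The graph of this map is weakly closed, by the continuity just noted. The Kakutani--Fan--Glicksberg theorem \cite{Fan} states that a set-valued self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point if it has a closed graph and nonempty convex values. So some $(q,p,\lambda)\in K$ satisfies \eqref{mvi} with its own $D$.

Since $D$ is constant on the cells and $\|\hat\lambda\|_1\le\|\lambda\|_1\le C$,
\[
\iint s\lambda D=\iint\hat\lambda D\ge\tau n\iint\big(\Xi[\Xi]+1_{\bQ\setminus G}\hat\lambda^+[\hat\lambda^+]\big)-C.
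\]
Also, $\iint sqe\ge\iint|\hat q||e|-\ve$ by \eqref{esign} and the choice of $P_j$. Thus \eqref{mvi} gives
\begin{equation}\label{key}
\tau n\iint\big(\Xi[\Xi]+1_{\bQ\setminus G}\hat\lambda^+[\hat\lambda^+]\big)+\frac1\ve\iint|\hat q||e|\le C.
\end{equation}
By \eqref{esign} and \eqref{key}, $\|e\|_2^2\le Cn\ve\le\sigma^2/4$ for small $\ve$. The definition of $\tau$ now forces $\tau\ge1$.

\step{Step 3: consequences.}
As $r\le r[r]+1/n$ for $r\ge0$, we infer from \eqref{key} that
\[
\iint(\hat q\hat\lambda)^-+\iint_{\bQ\setminus G}\hat\lambda^+\le C/n.
\]
On $G\cap\{|\hat q|\ge1/n\}$ we have $|D|\ge3$ and $\hat qD<0$. By the convexity of $\gamma$, it follows that $|e|\ge\omega$ on $E\cap\{|\hat q|\ge1/n\}$. On $G\cap\{v\le\ve,\ \hat q\ge1/n\}$ we have $X\ge-1$, and so $e\ge\gamma(X+3)-\gamma(X)\ge\gamma(2)>0$. Hence \eqref{key} also gives
\[
\iint\omega\big(|\hat q|-\tfrac1n\big)^++\iint_{G\cap\{v\le\ve\}}\big(\hat q-\tfrac1n\big)^+\le C\ve.
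\]
Finally, let $j\to\infty$ with $\ve_n:=\ve$ fixed. A subsequence of the fixed points converges weakly to some $(q_n,p_n,\lambda_n)\in K$. Along it, $\hat q\to sq_n$ strongly and $\hat\lambda\to s\lambda_n$ weakly in $L^2$. Thus $\hat q\hat\lambda\to q_n\lambda_n$ weakly in $L^1$, and the assertion follows by weak lower semicontinuity.
\end{proof}

\subsection{The optimality conditions for $(\mathcal P_0)$}

We first formulate the conditions that will hold in the limit.

\begin{definition}\label{weak}
A \emph{multiplier} for $\bar u$ is a triple $(q,p,\lambda)$, where
\[
q\in L^\infty(0,T;\cH_0)\cap L^2(0,T;\cV_0),\qquad p\in L^\infty(0,T;H^2(\Omega))\cap BV(0,T;L^2(\Omega)),
\]
and $\lambda$ is a finite signed Radon measure on $\bQ$, such that $-\Delta p=q$ in $Q$, $\pn p=0$ on $\Sigma$, and
\begin{align}
&\int_0^T\big\{(q+1_\Omega p,\pt\eta)+a(q,\eta)+(cq-b,\eta)\big\}\,dt+\int_{\bQ}\eta\,d\lambda=(b_T,\eta(T))\notag\\
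&\hspace{5cm}\forall\,\eta\in\cY\cap C(\bQ)\text{ with }\eta(0)=0,\label{adjlim}\\
&\int_\Sigma(q+\beta_5\bar u)(u-\bar u)\ge0\qquad\forall\,u\in\uad,\label{vi}\\
&\operatorname{supp}\lambda\subset\cA,\qquad q\,\bar\xi=0\quad\text{a.e.}\label{compl}
\end{align}
\end{definition}

Products of $\lambda$ with functions of $q$ are defined through the adjoint equation, by formally inserting $\eta=\varphi(t)q$ or $\eta=\varphi(x,t)\Psi(q)$ in \eqref{adjlim}.

\begin{definition}\label{Cmult}
A multiplier is a \emph{C-multiplier} if the following two forms of $q\lambda\ge0$ hold.
\begin{itemize}
\item[(a)] In the sense of distributions on $(0,T)$,
\[
(b-cq,q)-a(q,q)+\tfrac12\tfrac d{dt}\|q\|_\sharp^2\ge0.
\]
\item[(b)] There is a countable set $\cI\subset[0,T]$ such that $q$ has a representative that is continuous from $[0,T]\setminus\cI$ into $L^1(\m)$, and such that the following holds. Let $\Psi\in C^1(\R)$ be nondecreasing, with $\Psi,\Psi'$ bounded and $\Psi(0)=0$, and let $\Phi(r):=\int_0^r\Psi$. For $\varphi\in C_c^\infty(\overline\Omega\times(0,T))$, put
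\begin{align*}
L_q(\varphi)&:=\int_0^T\big\{(b-cq,\varphi\Psi(q))-a(q,\varphi\Psi(q))-(\Phi(q),\pt\varphi)\big\}\,dt,\\
\langle\Psi(q)\lambda,\varphi\rangle&:=L_q(\varphi)+\int_{(0,T)\setminus\cI}(\varphi\Psi(q),dp)_{L^2(\Omega)}.
\end{align*}
Then $\Psi(q)\lambda$ is a Radon measure on $\overline\Omega\times(0,T)$ that is nonnegative outside $\Omega\times\cI$.
\end{itemize}
\end{definition}

Let $\mathcal K:=\{\eta\in L^2(0,T;\cV):|\eta|\le1\}$. Its tangent cone $\cT$ at $\bar y$ is the closure of $\bigcup_{k>0}k(\mathcal K-\bar y)$ in $L^2(0,T;\cV)$. The two sign conditions of strong stationarity are
\begin{align}
&q\in\cT,\label{S1}\\
&\int_{\bQ}\eta\,d\lambda\ge0\quad\text{for all }\eta\in C(\bQ)\text{ with }\bar y\eta\le0\text{ on }\cA\text{ and }\eta\bar\xi=0\text{ a.e.}\label{S2}
\end{align}
Condition \eqref{S1} implies $\bar yq\le0$ a.e. on $\cA$. Unlike that inequality, it also takes into account contact sets of measure zero and positive capacity. Together with \eqref{compl}, it says that $q$ belongs to the critical cone.

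We now let $n\to\infty$ in Proposition~\ref{fix}. We write $F_n$ for the right-hand side of \eqref{adj} and put $\kappa_n:=\pt p_n$.

\step{Step 1: the limit is a multiplier.}
By \eqref{adj} and \eqref{bounds}, $F_n-\lambda_n$ is bounded in $L^1$, and $\pt q_n$ is bounded in $L^1(0,T;H^2(\Omega)^*)$. By \cite[Corollary~4]{Si}, $\{q_n\}$ is relatively compact in $L^2(0,T;\cH)$. Along a subsequence,
\begin{align*}
&q_n\to q\quad\text{strongly in $L^2(0,T;\cH)$, weakly in $L^2(0,T;\cV)$, and in $\cH$ for a.e. $t$},\\
&p_n\to p\quad\text{weakly-star in }L^\infty(0,T;H^2(\Omega)),\qquad
\lambda_n\to\lambda\quad\text{weakly-star in }C(\bQ)^*.
\end{align*}
The limits have the regularity required in Definition~\ref{weak}. The terminal data converge to $b_T$, so \eqref{adj} and \eqref{via} give \eqref{adjlim} and \eqref{vi}. The support of $\lambda$ lies in $\bigcap_n\overline{O_n}=\cA$. Finally, \eqref{f1} gives $\omega q=0$, which completes the proof of \eqref{compl}.

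\step{Step 2: condition (a).}
Let $0\le\varphi\in C_c^\infty(0,T)$. Testing \eqref{adj} with $\varphi q_n$ and using \eqref{f1}, we get
\[
\int_0^T\big\{\varphi\,(b-cq_n,q_n)-\varphi\,a(q_n,q_n)-\tfrac12\varphi'\|q_n\|_\sharp^2\big\}\,dt=\iint\varphi\,q_n\lambda_n\ge-\frac Cn\|\varphi\|_\infty.
\]
Condition (a) follows by lower semicontinuity.

\step{Step 3: condition (b).}
We may assume that the measures $(\|F_n-\lambda_n\|_{L^1(\m)}+\|\kappa_n\|_{L^2(\Omega)})\,dt$ converge weakly-star on $[0,T]$ to a measure $\mu$. Let $\cI$ consist of $0$, $T$ and the atoms of $\mu$.

Suppose that $t_n\to t\notin\cI$, and take $t'>t$ with $q_n(t')\to q(t')$ in $\cH$. Duhamel's formula and the contractivity of $e^{-tA}$ in $L^1(\m)$ give
\[
\limsup_{n\to\infty}\|q_n(t_n)-e^{-(t'-t)A}q(t')\|_{L^1(\m)}\le\mu([t,t']).
\]
The right-hand side tends to $0$ as $t'\downarrow t$. Hence $q_n(t_n)$ converges in $L^1(\m)$ to a limit that depends only on $t$. This limit is a representative of $q$, and it is continuous on $[0,T]\setminus\cI$. Consequently,
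\begin{equation}\label{cc}
\Psi(q_n(t_n))\to\Psi(q(t))\quad\text{in }L^2(\Omega)\qquad\text{whenever }t_n\to t\notin\cI.
\end{equation}

Given $\Psi$, we pass to a further subsequence such that $1_\Omega\Psi(q_n)\kappa_n$ converges weakly-star to a measure $\Lambda$ on $\bQ$. Testing \eqref{adj} with $\varphi\Psi(q_n)$ gives
\[
L_{q_n}(\varphi)+\int_Q\varphi\Psi(q_n)\kappa_n=\iint\varphi\Psi(q_n)\lambda_n.
\]
Let $\varphi\ge0$. The lower limit of the right-hand side is nonnegative by \eqref{f1}, because $(\Psi(q_n)\lambda_n)^-\le\|\Psi'\|_\infty(q_n\lambda_n)^-$. Moreover, $\Psi'(q_n)^{1/2}\nabla q_n$ converges weakly to $\Psi'(q)^{1/2}\nabla q$, and likewise on $\Sigma$. Hence $\limsup L_{q_n}(\varphi)\le L_q(\varphi)$. It follows that $L_q+\Lambda$ is a nonnegative distribution, and thus a nonnegative Radon measure.

It remains to identify $\Lambda$. Let $\psi\in C([0,T];L^2(\Omega))$ with $|\psi|\le\|\Psi\|_\infty$. Then $\int_Q\varphi\psi\kappa_n\to\int(\varphi\psi,dp)_{L^2(\Omega)}$, and $|dp|\le\mu$. For uniformly bounded functions $g_n$ and weakly-star convergent measures $\mu_n\to\mu$ with $\mu_n\ge0$, Fatou's lemma takes the form
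\[
\limsup_{n\to\infty}\int g_n\,d\mu_n\le\int\limsup_{n\to\infty,\ t'\to t}g_n(t')\,d\mu(t).
\]
With \eqref{cc}, this gives
\[
\limsup_{n\to\infty}\Big|\int_Q\varphi\,(\Psi(q_n)-\psi)\kappa_n\Big|
\le\int_{[0,T]\setminus\cI}\|\varphi(\Psi(q)-\psi)\|_{L^2(\Omega)}\,d\mu+2\|\Psi\|_\infty\int_\cI\|\varphi\|_{L^2(\Omega)}\,d\mu.
\]
Letting $\psi$ tend to $1_{[0,T]\setminus\cI}\Psi(q)$ in $L^1(\mu;L^2(\Omega))$, we obtain
\[
\Big|\int\varphi\,d\Lambda-\int_{(0,T)\setminus\cI}(\varphi\Psi(q),dp)_{L^2(\Omega)}\Big|\le2\|\Psi\|_\infty\sum_{t\in\cI}\mu(\{t\})\,\|\varphi(t)\|_{L^2(\Omega)}.
\]
So $\Psi(q)\lambda$ differs from $L_q+\Lambda$ by a measure carried by $\Omega\times\cI$. This proves (b).

\step{Step 4: the sign of $q$ when $G=\bQ$.}
Let $\Theta\in C^2(\R)$ be nonnegative and not identically zero, with $\Theta,\Theta',\Theta''$ bounded and $\Theta=0$ on $(-\infty,\delta]$ for some $\delta>0$. Put
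\[
k_n:=\|\Theta\|_\infty/\ve_n,\qquad \zeta_n:=\big(\Theta(q_n)-k_n(1-\bar y)\big)^+\in\cY.
\]
In this step, constants may depend on $\Theta$. The functions $\zeta_n$ are uniformly bounded, and they vanish unless $s=1$ and $v<\ve_n$. For $n\ge1/\delta$ we have $\zeta_n\le C(q_n-1/n)^+$. Hence \eqref{f2} gives $k_n\|\zeta_n\|_1\le C$.

By the chain rule and \eqref{adj},
\begin{align*}
\tfrac12\tfrac d{dt}\|\zeta_n\|^2+a(\zeta_n,\zeta_n)={}&a(q_n,\Theta'(q_n)\zeta_n)+(\lambda_n-F_n,\Theta'(q_n)\zeta_n)\\
&+a(\Theta(q_n),\zeta_n)+k_n(\pt\bar y+A\bar y,\zeta_n).
\end{align*}
The two terms on the right that contain $a$ are together at most $\frac12a(\zeta_n,\zeta_n)+C\|q_n\|_\cV^2$. The time integrals of the other two are bounded, by \eqref{bounds} and \eqref{stateest}. Thus $\zeta_n$ is bounded in $L^2(0,T;\cV)$. As it tends to $0$ in $L^1$, it tends to $0$ weakly in $L^2(0,T;\cV)$.

Now
\[
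\Theta(q_n)-\zeta_n=\min\{\Theta(q_n),k_n(1-\bar y)\}\in k_n(\mathcal K-\bar y),
\]
and the convex cone $\cT$ is weakly closed. Therefore $\Theta(q)\in\cT$. Letting $\Theta(r)\to r^+$, with $\Theta'\to1_{(0,\infty)}$ boundedly, we get $q^+\in\cT$. The same argument at the lower obstacle gives $-q^-\in\cT$, and \eqref{S1} follows by addition.

\step{Step 5: the sign of $\lambda$ when $G=E$.}
Let $\eta$ be as in \eqref{S2}. Since $\eta=0$ a.e. on $E$ and $\lambda_n=0$ outside $O_n$,
\[
\iint\lambda_n\eta\ge-\|\eta\|_\infty\iint_{\bQ\setminus E}(s\lambda_n)^+-\|\lambda_n\|_1\sup_{O_n}\,(s\eta)^+.
\]
The first term on the right tends to $0$ by \eqref{f1}. The second does so because $\eta$ is continuous and $s\eta\le0$ on $\cA$. This proves \eqref{S2}.

\medskip
Steps 1--5 establish our main result.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}, and let $\bar u$ be a local minimizer of $(\mathcal P_0)$ with respect to the norm of $\cX$. Then, in the sense of Definitions~\ref{weak} and~\ref{Cmult},
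\begin{itemize}
\item[\rm(i)] $\bar u$ has a C-multiplier $(q,p,\lambda)$ whose adjoint state satisfies \eqref{S1};
\item[\rm(ii)] $\bar u$ has a C-multiplier $(q,p,\lambda)$ whose measure satisfies \eqref{S2}.
\end{itemize}
In particular, if the C-multiplier is unique, then $\bar u$ is strongly stationary, that is, \eqref{S1} and \eqref{S2} hold together.
\end{theorem}

\begin{remark}
For $\beta_3=\beta_4=0$ and test functions with zero mean, \eqref{adjlim} is the adjoint equation of \cite[Theorem~4.4]{CFGS}, now with a measure in place of the abstract functional. The first relation in \eqref{compl} is the concentration property left open there. If the control constraints are inactive, in the sense that \eqref{vi} forces $q=-\beta_5\bar u$ on $\Sigma$, then the adjoint states in (i) and (ii) have the same trace. The multiplier in (ii) then also satisfies $\bar yq\le0$ a.e. on $\cA\cap\Sigma$.
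\end{remark}

\begin{remark}
Suppose that $q\ge\delta>0$ a.e. in a relatively open set $O\subset\overline\Omega\times(0,T)$. Choosing $\Psi=1$ on $[\delta,\infty)$ in (b), we find that the measure $\lambda$ itself is nonnegative on $O\setminus(\Omega\times\cI)$. The analogous statement holds for $q\le-\delta$. The exceptional set arises because $q$ and $p$ may jump at the same time, and the product $\Psi(q)\pt p$ then has no canonical meaning. We do not know whether the local sign condition can be extended to these instants. Condition (a), and all other conditions in Theorem~\ref{main}, involve no exceptional set.
\end{remark}

\subsection{Failure of strong stationarity}

The two parts of Theorem~\ref{main} cannot be merged.

\begin{theorem}\label{counter}
For $N=2$ and $N=3$ there are data satisfying {\rm(A1)--(A3)}, with $\beta_3=\beta_4=0$, such that $(\mathcal P_0)$ has a unique global minimizer and no multiplier for it satisfies both \eqref{S1} and \eqref{S2}. This remains true if \eqref{S1} is weakened to $\bar yq\le0$ a.e. on $\cA$.
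\end{theorem}

\begin{proof}
Let $\Omega$ be the unit ball, $T=2$, $f_2=g_2=0$, $\beta_2=\beta_5=1$, $\beta_1=\beta_3=\beta_4=0$ and $z_\Sigma=0$. Take $g\in C^\infty([0,2])$ with $g=0$ near $0$, $g<1$ on $[0,1)$ and $g=1$ on $[1,2]$. The linear problem
\[
\pt Y=\Delta W,\quad W=\pt Y-\Delta Y\quad\text{in }Q,\qquad \pn W=0,\quad Y=g(t)\quad\text{on }\Sigma,\qquad Y(0)=0
\]
has a smooth solution. To see this, subtract $g(t)\phi$ from $Y$, where $\phi$ is smooth, has zero mean, and equals $1$ on $\Gamma$. What remains is a linear parabolic problem in $H_0^1(\Omega)\cap\cV_0$, with the inner product $(\cdot,\cdot)_\sharp$, whose data are smooth and vanish near $t=0$. Its solution is smooth in time, and elliptic regularity gives smoothness in space.

For small $\delta>0$, put
\[
\bar y:=\tfrac12(1+|x|^2)-\delta(1-Y),\qquad \bar w:=-N+\delta W,\qquad \bar u:=(\pt\bar y+\pn\bar y)|_\Sigma=1+O(\delta)>0.
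\]
Then $\bar y>0$ and
\[
1-\bar y\ge\big(\tfrac12-C\delta\big)(1-|x|)+\delta(1-g).
\]
Hence $y_0:=\bar y(0)$ satisfies (A3), the contact set is $\cA=\Gamma\times[1,2]$, and $(\bar y,\bar w,0)$ solves the state system for $\bar u$.

Choose $u_1:=\bar u$, $u_2:=\bar u+1_\cA$ and $M_0:=\|\pt\bar u\|_{L^2(\Sigma)}+1$. For every $u\in\uad$, the triple $(\bar y,\bar w,1_\Gamma(u-\bar u))$ solves the state system, so $y_u=\bar y$. Since $u\ge\bar u>0$, the control $\bar u$ is the unique global minimizer. Note that $\bar\xi=0$, $c=0$, $b_T=0$ and $b=1_\Gamma\bar y$.

Let $z=0$ for $t\le1$. For $t>1$, let $z(t)\in\cV_0$ solve
\[
(\pt z,\eta)_\sharp+a(z,\eta)=\int_\Gamma\eta\qquad\forall\,\eta\in\cV_0.
\]
The right-hand side does not depend on $t$, so $\pt z$ and $Az$ are bounded in $\cH$. Thus $z\in\cY\cap C(\bQ)$. By uniqueness, $z$ is radial in $x$. Testing with $\pt z$ gives
\[
\int_\Gamma z(t)=\int_1^t\|\pt z\|_\sharp^2+\tfrac12a(z(t),z(t))>0\qquad\text{for }t>1,
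\]
and therefore $z\ge0$ on $\cA$.

For any multiplier, \eqref{adjlim} with $\eta=z$ now yields
\[
\int_1^2\!\!\int_\Gamma q+\int_{\bQ}z\,d\lambda=\int_1^2\!\!\int_\Gamma z>0.
\]
If $\bar yq\le0$ a.e. on $\cA$, the first term is nonpositive. If \eqref{S2} holds, the choice $\eta=-z$ shows that the second term is nonpositive. So the two conditions cannot both hold.
\end{proof}

\end{document}
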